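\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\eps}{\epsilon}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Porth}{\mathcal{P}^{\bot}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\rnm}{\mathbb{R}^n_-}
\newcommand{\HH}{H_{1,0}^2}
\newcommand{\mus}{\mu_{s,\mathcal{P}}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\eone}{\vec{e}_1}

\title[Extremals with boundary singularities]{Hardy-Sobolev extremals with a large set of boundary singularities: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short variational proof of the theorem of Ghoussoub and Robert on the attainability of
$$\mus(\Omega)=\inf\left\{\int_\Omega|\nabla u|^2\,dx;\ u\in\HH(\Omega),\ \int_\Omega\frac{|u|^{2^\star(s)}}{|\pi(x)|^s}\,dx=1\right\},$$
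where $0<s<2$, $2^\star(s)=\frac{2(n-s)}{n-2}$, and $\pi$ is the orthogonal projection onto a subspace $\PP\subset\rn$ of dimension at least $2$. All we need to know about an extremal of the half-space is one weighted energy bound. The sign of the curvature term then follows from minimality. No blow-up analysis, regularity theory, maximum principle, symmetry result or Pohozaev identity is used.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq3$, $s\in(0,2)$ and $q=2^\star(s)=\frac{2(n-s)}{n-2}$, so that $2<q<\frac{2n}{n-2}$. Let $\PP$ be a linear subspace of $\rn$ of dimension $k\in\{2,\dots,n\}$, let $\pi$ be the orthogonal projection onto $\PP$, and put $r=r(x)=|\pi(x)|$. For an open set $D\subset\rn$, we write $\HH(D)$ for the completion of $C_c^\infty(D)$ in the norm $\Vert\nabla u\Vert_2$, and we extend its elements by zero outside $D$. Set
\begin{equation}\label{def:mu}
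N(u)=\int_{\rn}\frac{|u|^q}{r^s}\,dx,\qquad
\mus(D)=\inf_{u\in\HH(D)\setminus\{0\}}\frac{\int_D|\nabla u|^2\,dx}{N(u)^{2/q}}.
\end{equation}
The Hardy-Sobolev inequality of Maz'ya \cite{maz} and Badiale-Tarantello \cite{bt} says that $\mus(\rn)>0$. Hence $\mus(D)\geq\mus(\rn)>0$ for every $D$. Minimizers and minimizing sequences are always normalized by $N(u)=1$.

\medskip\noindent When $\PP=\rn$ and $0$ lies on the boundary of a smooth bounded domain $\Omega$, Ghoussoub-Kang \cite{gk} found that the curvature of $\partial\Omega$ at $0$ affects the existence of minimizers. Ghoussoub-Robert \cite{gr1,gr2} then showed that negative mean curvature suffices. In \cite{gr3} they treated a general subspace $\PP$, and obtained the theorem below. We denote by $II_x(X,Y)=(d\nu_xX,Y)$ the second fundamental form of $\partial\Omega$ at $x$, where $\nu$ is the outward unit normal. Thus a ball has positive curvatures.

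\begin{thm}[Ghoussoub-Robert \cite{gr3}]\label{th:main}
Let $\Omega\subset\rn$ be a smooth bounded domain, with $n\geq3$, $s\in(0,2)$ and $\dim\PP\geq2$.

\smallskip\noindent{\rm(A)} If $\Porth$ meets $\Omega$, then $\mus(\Omega)=\mus(\rn)$ and there is no minimizer.

\smallskip\noindent{\rm(B)} If $\Porth$ does not meet $\overline\Omega$, then there is a minimizer.

\smallskip\noindent{\rm(C)} Suppose that
\begin{equation}\label{hyp:P}
\Porth\cap\Omega=\emptyset\quad\hbox{and}\quad\Porth\cap\partial\Omega\neq\emptyset,
\end{equation}
and that each $x\in\Porth\cap\partial\Omega$ satisfies one of the following conditions:
\begin{itemize}
\item[(C1)] the principal curvatures of $\partial\Omega$ at $x$ are nonpositive and not all zero;
\item[(C2)] the spaces $\PP\cap T_x\partial\Omega$ and $\Porth$ are $II_x$-orthogonal, the mean curvature vector of $\partial\Omega\cap(\Porth+(T_x\partial\Omega)^\bot)$ vanishes at $x$, and $\partial\Omega$ has negative mean curvature at $x$.
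\end{itemize}
Then minimizers exist, and they form a precompact subset of $\HH(\Omega)$.
\end{thm}

The difficulty lies in (C). The proof in \cite{gr3} is a blow-up analysis of subcritical minimizers, based on Green's function estimates, a regularity theorem up to $\Porth$, moving planes and a Pohozaev identity. We shall deduce (C) from the next statement, in which $\rnm$ is a half-space whose boundary contains $\Porth$. Note that \eqref{hyp:P} forces $\Porth\subset T_x\partial\Omega$ for $x\in\Porth\cap\partial\Omega$.

\begin{thm}\label{th:gap}
Let $\Omega$, $s$ and $\PP$ be as above, and assume \eqref{hyp:P}. Suppose that at one point $x_0\in\Porth\cap\partial\Omega$ the mean curvature is negative and $II_{x_0}$ vanishes on $\Porth\times\Porth$. Then $\mus(\Omega)<\mus(\rnm)$, and every minimizing sequence for $\mus(\Omega)$ has a subsequence that converges in $\HH(\Omega)$.
\end{thm}

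Obtaining compactness from a strict inequality between best constants goes back to Aubin \cite{au} and Brezis-Nirenberg \cite{bn}. For $\PP=\rn$, this inequality has been proved with test functions built on an extremal $v$ of the half-space: see Ghoussoub-Kang \cite{gk}, Chern-Lin \cite{cl}, Lin-Wadade \cite{lw} and Ghoussoub-Robert \cite{gr4}. For $k<n$, the closest work is that of Nazarov \cite{naz}, who studies wedges and uses test functions to weaken the assumptions of \cite{gr3} on $\partial\Omega$. We follow the same general scheme, and our contribution is the proof of the strict inequality rather than its statement. The earlier proofs first determine the pointwise behavior of $v$, and use its symmetry to make the mean curvature appear. We replace this work by three observations.

\smallskip\noindent{\it 1. One integral bound controls all errors.} The energy density of $v$ is integrable against $\rho^{3/2}$, where $\rho=(1+|x|^2)/r$. This comes from testing the equation once, and it handles both infinity and the whole of $\Porth$.

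\smallskip\noindent{\it 2. Minimality gives the sign.} Bending the half-space by a function $\psi$ changes the quotient, to first order, by a linear functional $L(\psi)$. Since $v$ is a minimizer, $L$ is monotone with respect to the boundary values of $\psi$. Moreover $L(1)$ is the integral of a nonpositive function which is not identically zero. These two facts give the sign we need without any reference to the normal derivative of $v$.

\smallskip\noindent{\it 3. Averaging replaces symmetry.} Since $L$ is linear, it is enough to average over the rotations of the domain that preserve the problem.

\medskip\noindent The tools behind these observations are classical. The weighted bound is an estimate in the manner of Agmon \cite{ag}. The function $\rho/2$ is the hyperbolic cosine of a hyperbolic distance; for the role of hyperbolic geometry in this problem, see Castorina-Fabbri-Mancini-Sandeep \cite{cfms}. The functional $L$ is an inner variation, and the integral $L(1)$ also occurs in Section 5 of \cite{gr3}. The existence of $v$ (Egnell \cite{eg} for $k=n$, and \cite{naz}) and the compactness criterion are known. We reprove them by standard arguments in the spirit of Lions \cite{li}; see also Tertikas-Tintarev \cite{tt}.

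Apart from $\mus(\rn)>0$, we quote only the Sobolev and Rellich embedding theorems and the Brezis-Lieb lemma \cite{bl}. The latter states that if $(f_j)$ is bounded in $L^q$ of a measure space and $f_j\to f$ a.e., then $\Vert f_j\Vert_q^q-\Vert f_j-f\Vert_q^q\to\Vert f\Vert_q^q$.

Section \ref{sec:AB} contains (A), (B) and a compactness lemma. Section \ref{sec:I} provides $v$ and its weighted bound, and Section \ref{sec:II} studies $L$. Theorem \ref{th:gap} and Part (C) are proved in Section \ref{sec:proof}.

\section{A compactness lemma and Parts (A), (B) of Theorem \ref{th:main}}\label{sec:AB}

Both $\int|\nabla u|^2\,dx$ and $N(u)$ are invariant under the orthogonal maps preserving $\PP$, and under
\begin{equation}\label{scaling}
u\mapsto\lambda^{\frac{n-2}{2}}u(\lambda x+a),\qquad\lambda>0,\ a\in\Porth.
\end{equation}
A minimizer $u$ for $\mus(D)$ satisfies the Euler-Lagrange equation
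\begin{equation}\label{EL}
\int_D\nabla u\cdot\nabla f\,dx=\mus(D)\int_D\frac{|u|^{q-2}uf}{r^s}\,dx\qquad\hbox{for all }f\in\HH(D).
\end{equation}

\noindent{\bf Proof of (A).} Since $\Porth$ meets $\Omega$, a transformation \eqref{scaling} carries any given function of $C_c^\infty(\rn)$ into $C_c^\infty(\Omega)$. Hence $\mus(\Omega)=\mus(\rn)$. Suppose that $u$ is a minimizer for $\Omega$. Replacing it by $|u|$, we may assume $u\geq0$. It is also a minimizer for $\rn$, so \eqref{EL} holds with $D=\rn$. Take $f\in C_c^\infty(\rn)$ equal to $1$ near $\overline\Omega$. The left-hand side of \eqref{EL} is then zero and the right-hand side is positive, which is impossible.\hfill$\Box$

\medskip\noindent{\bf Proof of (B).} Here $r$ is bounded below on $\Omega$ by a positive constant. As $q<\frac{2n}{n-2}$, Rellich's theorem shows that $N$ is weakly sequentially continuous on $\HH(\Omega)$. Any weak limit of a minimizing sequence is therefore a minimizer.\hfill$\Box$

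\begin{lem}\label{lem:BL}
Let $D\subset\rn$ be open. If a minimizing sequence $(u_j)$ for $\mus(D)$ converges weakly to $u\neq0$, then a subsequence converges strongly, and $u$ is a minimizer.
\end{lem}

\noindent{\it Proof:} Along a subsequence, $u_j\to u$ a.e. Put $t=N(u)\in(0,1]$. The Brezis-Lieb lemma gives $N(u_j-u)\to1-t$, and so
$$\mus(D)=\Vert\nabla u\Vert_2^2+\lim_{j\to\infty}\Vert\nabla(u_j-u)\Vert_2^2\geq\mus(D)\left(t^{2/q}+(1-t)^{2/q}\right).$$
Since $q>2$, this forces $t=1$. Then $\Vert\nabla u\Vert_2^2\geq\mus(D)$, and the limit above is zero.\hfill$\Box$

\section{Analysis on the half-space, Part I}\label{sec:I}

We use orthonormal coordinates $x=(x_1,y,z)\in\rr\times\rr^{k-1}\times\rr^{n-k}$ in which $\PP=\{z=0\}$, and we write $x'=(y,z)$. When $k=n$, the variable $z$ is absent. Thus $r^2=x_1^2+|y|^2$. Put
$$\rnm=\{x_1<0\},\qquad\mu=\mus(\rnm).$$
By rotation invariance, $\mu$ does not depend on the choice of such coordinates.

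We shall use the Hardy inequality
\begin{equation}\label{hardy}
\int_{\rnm}\frac{u^2}{r^2}\,dx\leq\int_{\rnm}|\nabla u|^2\,dx\qquad\hbox{for all }u\in\HH(\rnm).
\end{equation}
To prove it, let $u\in C_c^\infty(\rnm)$ and let $(t,\theta)$ be polar coordinates in the $(x_1,x_2)$-plane. Since $k\geq2$, we have $t\leq r$. The angle $\theta$ runs over an interval of length $\pi$, and $u$ vanishes at its ends. Hence $\int u^2\,d\theta\leq\int(\partial_\theta u)^2\,d\theta\leq t^2\int|\nabla u|^2\,d\theta$. Dividing by $t^2$ and integrating in the remaining variables gives \eqref{hardy}.

\begin{prop}\label{prop:exist}
The infimum $\mu$ is attained.
\end{prop}

\noindent{\it Proof:} Let $K_0=\{1<r<2,\ z\in(0,1)^{n-k}\}$. The cells $K=2^i(K_0+a)$, with $i\in\mathbb{Z}$ and $a\in\mathbb{Z}^{n-k}\subset\Porth$, partition $\rn$ up to a null set. Write $N_K(u)=\int_K|u|^qr^{-s}\,dx$. The Sobolev inequality on $K_0$ and the scaling \eqref{scaling} give
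$$N_K(u)^{2/q}\leq C\int_K\left(|\nabla u|^2+\frac{u^2}{r^2}\right)dx,$$
with the same $C$ for all cells. Multiplying by $N_K(u)^{1-2/q}$, summing and using \eqref{hardy}, we obtain
$$N(u)\leq2C\,\sup_KN_K(u)^{1-2/q}\int_{\rnm}|\nabla u|^2\,dx\qquad\hbox{for }u\in\HH(\rnm).$$
So for a minimizing sequence $(u_j)$ there are $c>0$ and cells $K_j$ with $N_{K_j}(u_j)\geq c$. The transformations \eqref{scaling} preserve $\HH(\rnm)$, so we may assume $K_j=K_0$. By Rellich's theorem on $K_0$, a subsequence has a weak limit $v$ with $N_{K_0}(v)\geq c$. Lemma \ref{lem:BL} applies.\hfill$\Box$

\medskip\noindent We fix a minimizer $v$ for the rest of the paper, so that $N(v)=1$ and $\int|\nabla v|^2\,dx=\mu$. On $\rn\setminus\Porth$ we define
$$\EE=|\nabla v|^2+\frac{v^2}{r^2}+\frac{|v|^q}{r^s},\qquad\rho=\frac{1+|x|^2}{r}.$$
Since $r\leq|x|$, and since
$$\frac{|\nabla\rho|^2}{\rho^2}=\left|\frac{2x}{1+|x|^2}-\frac{\pi(x)}{r^2}\right|^2=\frac1{r^2}-\frac4{(1+|x|^2)^2},$$
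we have
\begin{equation}\label{rho}
\rho\geq\max\left\{1,\ |x|,\ \frac1r,\ \frac{|x|^2}{r}\right\}\qquad\hbox{and}\qquad|\nabla\rho|\leq\frac\rho r.
\end{equation}
In particular, each set $\{\rho\leq R\}$ is a compact subset of $\rn\setminus\Porth$. In the rest of this section and in the next one, integrals are taken over $\rnm$ unless otherwise indicated.

\begin{prop}\label{prop:weight}
We have $\int\rho^{3/2}\EE\,dx<\infty$.
\end{prop}

\noindent{\it Proof:} For $M>1$, let $h=\min\{\rho,M\}^{3/4}$. This function is constant outside a compact subset of $\rn\setminus\Porth$, and it extends to a bounded Lipschitz function on $\rn$. Hence $hv$ and $h^2v$ belong to $\HH(\rnm)$. Taking $f=h^2v$ in \eqref{EL}, we get
\begin{equation}\label{agmon}
X:=\int|\nabla(hv)|^2\,dx=\int v^2|\nabla h|^2\,dx+\mu\int\frac{h^2|v|^q}{r^s}\,dx.
\end{equation}
By \eqref{rho}, $|\nabla h|\leq\frac{3h}{4r}$. So by \eqref{hardy}, the first term on the right is at most $\frac9{16}X$. For the second term, choose $R_0$, independent of $M$, such that
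$$\left(\int_{\{\rho>R_0\}}\frac{|v|^q}{r^s}\,dx\right)^{1-2/q}\leq\frac14.$$
We use $h^2\leq R_0^{3/2}$ on $\{\rho\leq R_0\}$ and H\"older's inequality on $\{\rho>R_0\}$. This gives
$$\mu\int\frac{h^2|v|^q}{r^s}\,dx\leq\mu R_0^{3/2}+\frac\mu4N(hv)^{2/q}\leq\mu R_0^{3/2}+\frac14X.$$
It follows that $\frac3{16}X\leq\mu R_0^{3/2}$. Now \eqref{hardy}, \eqref{agmon} and the identity $h\nabla v=\nabla(hv)-v\nabla h$ show that $\int h^2\EE\,dx\leq(5+\mu^{-1})X$. This bound is uniform in $M$, and we conclude by monotone convergence.\hfill$\Box$

\section{Analysis on the half-space, Part II}\label{sec:II}

Call $\psi\in C^1(\rn)$ {\it admissible} if $\partial_1\psi$ is bounded and, for some constant $C$,
$$\frac{|\psi|}{r}+|\nabla\psi|\leq C\rho\qquad\hbox{on }\rn\setminus\Porth.$$
Admissible functions form a vector space. By \eqref{rho}, it contains the constants, the quadratic forms in $x'$, and $C_c^1(\rn)$. On this space we define the linear functionals
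\begin{align*}
L_1(\psi)&=\int\left(|\nabla v|^2\,\partial_1\psi-2\,\partial_1v\,\nabla v\cdot\nabla\psi\right)dx,\\
L_2(\psi)&=\int\frac{|v|^q}{r^s}\left(\partial_1\psi-\frac{s\,x_1\psi}{r^2}\right)dx,
\end{align*}
and $L=L_1-\frac{2\mu}{q}L_2$. Both integrands are bounded by $3(|\psi|/r+|\nabla\psi|)\EE$, so the integrals converge by Proposition \ref{prop:weight}.

Fix a smooth function $\chi:\rr\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $\eta_R=\chi(\rho/R)\in C_c^\infty(\rn\setminus\Porth)$. By \eqref{rho},
\begin{equation}\label{cutoff}
|\nabla\eta_R|\leq\frac Cr,\qquad\hbox{with $C$ independent of $R$.}
\end{equation}

\begin{prop}\label{prop:var}
Let $\psi$ be admissible, and set
$$T_\eps(x)=x+\eps\psi(x)\eone,\qquad A_\eps=\{x\in\rnm;\ \rho(x)\leq2\eps^{-3/4}\}.$$
There is a constant $C$ such that, for all small $\eps>0$ and every open set $D\supset T_\eps(A_\eps)$,
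$$\mus(D)\leq\mu+\eps L(\psi)+C\eps^{9/8}.$$
\end{prop}

\noindent{\it Proof:} For small $\eps$, the Jacobian $J=1+\eps\partial_1\psi$ of $T_\eps$ lies in $[\frac12,\frac32]$. So $T_\eps$ is an increasing bijection of each line parallel to $\eone$, and a $C^1$-diffeomorphism of $\rn$. Let
$$R=\eps^{-3/4},\qquad w=\eta_Rv,\qquad u=w\circ T_\eps^{-1}.$$
If $v_j\in C_c^\infty(\rnm)$ tends to $v$ in $\HH(\rnm)$, then the $C^1$ functions $(\eta_Rv_j)\circ T_\eps^{-1}$ have compact support in $T_\eps(A_\eps)$ and tend to $u$ in $\HH(\rn)$. Hence $u\in\HH(D)$. By \eqref{cutoff}, we also have $|\nabla w|^2+|w|^qr^{-s}\leq C\EE$.

\medskip\noindent{\bf Step \ref{sec:II}.1:} We change variables. The chain rule gives
$$(\nabla u)\circ T_\eps=\nabla w-\eps J^{-1}\partial_1w\,\nabla\psi,$$
and therefore
$$\int_D|\nabla u|^2\,dx=\int\left(J|\nabla w|^2-2\eps\,\partial_1w\,\nabla w\cdot\nabla\psi+\eps^2J^{-1}(\partial_1w)^2|\nabla\psi|^2\right)dx.$$
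The last term of the integrand is $O(\eps^2\rho^2\EE)$. Next,
$$|\pi(T_\eps x)|^2=r^2\left(1+\frac{2\eps x_1\psi}{r^2}+\frac{\eps^2\psi^2}{r^2}\right).$$
On $A_\eps$ we have $\eps(|\psi|/r+|\nabla\psi|)\leq C\eps\rho\leq2C\eps^{1/4}$, and $|x_1|\leq r$. So Taylor's formula applies uniformly there, and yields
$$N(u)=\int\frac{|w|^qJ}{|\pi(T_\eps x)|^s}\,dx=\int\frac{|w|^q}{r^s}\left(1+\eps\left(\partial_1\psi-\frac{s\,x_1\psi}{r^2}\right)+O(\eps^2\rho^2)\right)dx.$$

\medskip\noindent{\bf Step \ref{sec:II}.2:} We estimate the errors by Proposition \ref{prop:weight}. In both formulas, the terms of order $\eps^2$ contribute at most
$$C\eps^2\int_{\{\rho\leq2R\}}\rho^2\EE\,dx\leq C\eps^2R^{1/2}=C\eps^{13/8}.$$
Since $w=v$ on $\{\rho<R\}$, replacing $w$ by $v$ in the other terms costs at most
$$C\int_{\{\rho\geq R\}}(1+\eps\rho)\EE\,dx\leq C\left(R^{-3/2}+\eps R^{-1/2}\right)\leq C\eps^{9/8}.$$
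We arrive at
$$\int_D|\nabla u|^2\,dx=\mu+\eps L_1(\psi)+O(\eps^{9/8}),\qquad N(u)=1+\eps L_2(\psi)+O(\eps^{9/8}).$$
Inserting $u$ in \eqref{def:mu} proves the proposition.\hfill$\Box$

\begin{prop}\label{prop:sign}
We have $L(|y|^2)<0$.
\end{prop}

\noindent{\it Proof:} We first claim that, for admissible $\psi$,
\begin{equation}\label{monotone}
\psi\leq0\hbox{ on }\partial\rnm\quad\Longrightarrow\quad L(\psi)\geq0.
\end{equation}
Indeed, for small $\eps$ the function $t\mapsto t+\eps\psi(t,x')$ is strictly increasing, and it is nonpositive at $t=0$. So $T_\eps(\rnm)\subset\rnm$. Proposition \ref{prop:var} with $D=\rnm$ gives $0\leq\eps L(\psi)+C\eps^{9/8}$, and \eqref{monotone} follows on letting $\eps\to0$.

Next, since $s>0$ and $x_1<0$ in $\rnm$,
$$L(1)=\frac{2s\mu}{q}\int\frac{x_1|v|^q}{r^{s+2}}\,dx<0.$$
By \eqref{cutoff}, the inequality $1/r\leq\rho$ and Proposition \ref{prop:weight},
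$$|L(1)-L(\eta_R)|\leq C\int_{\{\rho\geq R\}}\rho\,\EE\,dx\to0\qquad\hbox{as }R\to\infty.$$
Fix $R$ such that $L(\eta_R)<0$. On the support of $\eta_R$ we have $r\geq1/(2R)$, and on $\partial\rnm$ we have $r=|y|$. Hence $\eta_R-4R^2|y|^2\leq0$ on $\partial\rnm$. By \eqref{monotone}, $4R^2L(|y|^2)\leq L(\eta_R)<0$.\hfill$\Box$

\section{The strict inequality and proof of Theorem \ref{th:main}}\label{sec:proof}

We assume \eqref{hyp:P} throughout this section, and begin by describing $\Omega$ near an arbitrary point $x_0\in\Porth\cap\partial\Omega$. Translation by $x_0$ preserves the problem, so we may take $x_0=0$. A line of $\Porth$ transverse to $\partial\Omega$ at $0$ would enter $\Omega$. Hence $\Porth\subset T_0\partial\Omega$, and the outward normal at $0$ belongs to $\PP$. We take this normal as $\eone$ in the coordinates of Section \ref{sec:I}. Near $0$, we then have
\begin{equation}\label{chart}
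\Omega=\{x_1<\varphi(y,z)\},\qquad\varphi(0)=0,\quad\nabla\varphi(0)=0,\quad\varphi(0,z)\leq0,
\end{equation}
with $\varphi$ smooth. The last inequality holds because $(0,0,z)\notin\Omega$. In these coordinates, $II_{x_0}=-D^2\varphi(0)$.

\begin{prop}\label{prop:compact}
If $\mus(\Omega)<\mu$, then every minimizing sequence for $\mus(\Omega)$ has a subsequence that converges in $\HH(\Omega)$.
\end{prop}

\noindent{\it Proof:} Fix $m$ with $\mus(\Omega)<m<\mu$.

\medskip\noindent{\bf Step \ref{sec:proof}.1:} We claim that each $x_0\in\overline\Omega$ is the center of a ball $B$ such that
\begin{equation}\label{local}
mN(u)^{2/q}\leq\int_\Omega|\nabla u|^2\,dx\qquad\hbox{for all }u\in C_c^\infty(\Omega\cap B).
\end{equation}
If $x_0\notin\Porth$, the weight is bounded near $x_0$. The H\"older and Sobolev inequalities give $N(u)^{2/q}\leq C|B|^{\frac2q-\frac{n-2}n}\Vert\nabla u\Vert_2^2$ for small $B$. The exponent is positive, so \eqref{local} holds once $B$ is small enough.

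If $x_0\in\Porth$, we use \eqref{chart}. Given $\tau\in(0,1)$, we have
$$\varphi(y,z)\leq\varphi(y,z)-\varphi(0,z)\leq\tau|y|$$
near $0$. So $\Omega\cap B\subset\{x_1<\tau|y|\}$ for small $B$. The bi-Lipschitz map $S(x)=x+\tau|y|\eone$ preserves volume and sends $\rnm$ onto $\{x_1<\tau|y|\}$. For $u\in C_c^\infty(\Omega\cap B)$, the function $w=u\circ S$ thus belongs to $\HH(\rnm)$. Moreover $|\nabla w|\leq(1+\tau)|\nabla u|\circ S$ and $r\circ S\geq(1-\tau)r$. Therefore
$$\mu N(u)^{2/q}\leq(1-\tau)^{-2s/q}\mu N(w)^{2/q}\leq(1-\tau)^{-2s/q}(1+\tau)^2\int_\Omega|\nabla u|^2\,dx,$$
which gives \eqref{local} for small $\tau$.

\medskip\noindent{\bf Step \ref{sec:proof}.2:} Cover $\overline\Omega$ by finitely many such balls $B_i$, and choose $\zeta_i\in C_c^\infty(B_i)$ with $\sum_i\zeta_i^2=1$ on $\overline\Omega$. The triangle inequality in $L^{q/2}(r^{-s}dx)$ and \eqref{local} give
$$mN(u)^{2/q}\leq\sum_imN(\zeta_iu)^{2/q}\leq\sum_i\int_\Omega|\nabla(\zeta_iu)|^2\,dx=\int_\Omega\Big(|\nabla u|^2+u^2\sum_i|\nabla\zeta_i|^2\Big)dx$$
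for $u\in C_c^\infty(\Omega)$, and by density for $u\in\HH(\Omega)$. A minimizing sequence has a weakly convergent subsequence. If its limit were $0$, it would tend to $0$ in $L^2(\Omega)$, and we would get $m\leq\mus(\Omega)$. So the limit is nonzero, and Lemma \ref{lem:BL} applies.\hfill$\Box$

\medskip\noindent{\bf Proof of Theorem \ref{th:gap}.} By Proposition \ref{prop:compact}, it suffices to show that $\mus(\Omega)<\mu$. We use \eqref{chart} at the given point $x_0$, and put $Q(x')=-\frac12II_{x_0}(x',x')$. Then $\varphi(x')=Q(x')+o(|x'|^2)$.

\medskip\noindent{\bf Step \ref{sec:proof}.3:} We claim that, after a rotation or reflection of $\Omega$, we may assume $L(Q)<0$. For $g\in O(k-1)$, let $Q_g(y,z)=Q(gy,z)$. By assumption $Q(0,z)=0$, and the terms of $Q$ that are bilinear in $(y,z)$ change sign under $y\mapsto-y$. Averaging with respect to the Haar probability measure, we therefore get
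$$\int_{O(k-1)}Q_g\,dg=c\,|y|^2,\qquad c=-\frac{\operatorname{tr}II_{x_0}}{2(k-1)}>0.$$
As $L$ is linear on the finite-dimensional space of quadratic forms in $x'$, Proposition \ref{prop:sign} gives
$$\int_{O(k-1)}L(Q_g)\,dg=c\,L(|y|^2)<0.$$
So $L(Q_g)<0$ for some $g$. Keeping $v$ fixed, we replace $\Omega$ by $\{x;\ (x_1,gy,z)\in\Omega\}$. This turns $Q$ into $Q_g$ and does not change $\mus(\Omega)$, which proves the claim.

\medskip\noindent{\bf Step \ref{sec:proof}.4:} Choose $\tau>0$ so small that the quadratic form $\psi(x')=Q(x')-\tau|x'|^2$ still satisfies $L(\psi)<0$. Since $\psi\leq\varphi$ near $0$, there is $\delta>0$ such that
\begin{equation}\label{inside}
\{X\in\rn;\ |X|<\delta,\ X_1<\psi(X')\}\subset\Omega.
\end{equation}
Let $T_\eps$ and $A_\eps$ be as in Proposition \ref{prop:var}. For $x\in A_\eps$, the point $X=\eps T_\eps(x)$ satisfies
$$X'=\eps x',\qquad X_1=\eps x_1+\eps^2\psi(x')<\psi(X').$$
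Since $|x|\leq\rho(x)\leq2\eps^{-3/4}$, it also satisfies $|X|\leq C\eps^{1/4}$. By \eqref{inside}, $T_\eps(A_\eps)\subset\eps^{-1}\Omega$ for small $\eps$. Scale invariance and Proposition \ref{prop:var} now give
$$\mus(\Omega)=\mus(\eps^{-1}\Omega)\leq\mu+\eps L(\psi)+C\eps^{9/8}<\mu$$
for small $\eps>0$.\hfill$\Box$

\medskip\noindent{\bf Proof of Part (C) of Theorem \ref{th:main}.} Take any $x_0\in\Porth\cap\partial\Omega$ and use \eqref{chart}. Since $\varphi(0,z)\leq0$, the restriction of $II_{x_0}$ to $\Porth$ is positive semidefinite.

Under (C1), this restriction is also negative semidefinite, hence zero, and $\operatorname{tr}II_{x_0}<0$.

Under (C2), the mean curvature is negative by assumption. If $k=n$, then $\Porth=\{0\}$ and there is nothing more to check. If $k<n$, the set $\partial\Omega\cap(\Porth+(T_{x_0}\partial\Omega)^\bot)$ coincides near $0$ with the graph $\{(\varphi(0,z),0,z)\}$. Its mean curvature vector at $0$ is a nonzero multiple of $\big(\sum_{i>k}\partial_{ii}\varphi(0)\big)\eone$. So the restriction of $II_{x_0}$ to $\Porth$ has zero trace. Being semidefinite, it vanishes.

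In both cases Theorem \ref{th:gap} applies, and every minimizing sequence has a strongly convergent subsequence. Its limit is a minimizer. Finally, any sequence of minimizers is a minimizing sequence, so the set of minimizers is compact in $\HH(\Omega)$.\hfill$\Box$

\end{document}
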